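\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}{\mathbin{\lrcorner}}

\title{Stability of the tachyon kink on a non-BPS D-brane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the dynamics of a BPS D$(p-1)$-brane from the full nonlinear action of a non-BPS D$p$-brane, with no ansatz for the fields. Every bosonic solution that starts close in energy to a kink on a smooth D$(p-1)$-brane solution stays close to it, and so do its stress tensor, string current and Ramond-Ramond currents. The estimate holds in curved backgrounds with fluxes and is independent of the tachyon potential. In flat space we also show that steep kink data generate exact solutions, which converge to the D$(p-1)$-brane.
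\end{abstract}

\section{Introduction}

In the paper \cite{Kluson} Kluso\v{n} proposed a supersymmetric and T-duality covariant action for a non-BPS D$p$-brane, building on \cite{Sen99,Garousi,Bergshoeff}. He expanded it to second order in the derivative of the tachyon, found a smooth kink, and argued that the kink carries the Dirac-Born-Infeld (DBI) action of a BPS D$(p-1)$-brane. The expansion parameter is not small on this kink, so the argument leaves the full action untreated.

The full action was studied by Sen \cite{Sen03}. He took $T=f(a(x-t(\xi)))$, with the other fields independent of $x$. For $a\to\infty$ he obtained the $\kappa$-symmetric D$(p-1)$-brane action, and he checked that its solutions satisfy the original equations in this limit. The calculation was extended to general backgrounds in \cite{Kluson05}. Erkal, Kutasov and Lunin \cite{EKL} removed the need for a limit. They treated $T$ as an extra dimension, so that the kink is a brane stretched along it.

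These results attach one special configuration to each DBI solution. They do not say what happens to a solution that only starts near such a configuration, and there are reasons to doubt that it stays near. The slope of a kink diverges in a time of order the string scale \cite{Cline}. Fluctuations that depend on $T$ run to large $|T|$ and grow until they become nonlinear \cite{EKL}. The linearised equations are unreliable in that region, as was already stressed in \cite{Sen03}.

In this paper we settle this question. We define a quantity $\Delta(t)$ that measures, in energy, how far a solution is from the kink on a given D$(p-1)$-brane solution $\Sigma$, and we prove
\[
\Delta(t)\le K\,\Delta(0).
\]
The constant $K$ depends on $\Sigma$, the background and the time interval. It does not depend on the solution or on the tachyon potential, so it stays finite when the string length goes to zero. The brane $\Sigma$ may be curved, may carry electric and magnetic fields, and need not preserve any supersymmetry. It follows that thin kinks \emph{must} move according to the DBI and Wess-Zumino (WZ) equations. To our knowledge this converse of the results of \cite{Sen03,Kluson05,EKL} is new, also in flat space.

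We use the relative entropy method \cite{Dafermos}. Convex entropies were found for Born-Infeld electrodynamics in \cite{Brenier} and for extremal graphs in \cite{Duan}. Related estimates are known for defects in semilinear wave equations \cite{Jerrard} and for vortex filaments \cite{JS}. Our entropy comes from the $\kappa$-symmetry matrix, whose relation to the world-volume field strength is described in \cite{BKOP}. For a Killing spinor this matrix gives a conserved current and a local BPS bound \cite{Martucci}. We replace the Killing spinor by spinors adapted to $\Sigma$. The current is then no longer conserved, and the main step is to show that its divergence is bounded by its own density.

Section 2 states and proves the estimate. In section 3 we construct solutions with steep kink data and apply the result to the action of \cite{Kluson}.

\section{Stability of the tachyon kink}

We begin by recalling the action. We set the fermions to zero, absorb $2\pi\alpha'$ into the fields, and take $1\le p\le 9$:
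\begin{equation}\label{action}
I=-\int d^{p+1}\sigma\,\cL+\int V(T)\,dT\wedge C\wedge e^{\cF},\qquad
\cL=V(T)e^{-\phi}\sqrt{-\det M},
\end{equation}
\begin{equation}
M_{\mu\nu}=g_{\mu\nu}+\partial_\mu T\partial_\nu T+\cF_{\mu\nu},\qquad \cF=dA+B .
\end{equation}
Pull-backs are understood. We write $M^{-1}=G+\Theta$, with $G$ symmetric and $\Theta$ antisymmetric, and put $H=dB$, $F=dC+H\wedge C$. The WZ term is that of \cite{Okuyama,EKL}. The potential is any smooth positive function on $\mathbb R$ with $\tau=\int V\,dT<\infty$.

Space-time is $[0,t_*]\times Y$, with spacelike slices of constant $t$ and future unit normal $n$. Norms are taken in the Riemannian metric $g+2n\otimes n$, which we assume complete. The background is smooth, and $|dt|^{\pm1}$, $\nabla n$, $H$, $d\phi$ and $e^\phi F$ are bounded. It need not be supersymmetric or satisfy any field equation.

As in \cite{EKL}, we add to the tangent space a unit vector $e_T$ along the tachyon direction. The tangent vectors of the brane are then $E_\mu=\partial_\mu X+\partial_\mu T\,e_T$, and for any vector $v$ we write $v_\mu=v\cdot E_\mu$. With $\sigma^0=t$, the energy is
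\begin{equation}
\cH(t)=\int d^p\sigma\,\cL\gamma,\qquad \gamma=-G^{\mu\nu}n_\mu n_\nu .
\end{equation}
By a \emph{solution} we mean a smooth solution of the equations of (\ref{action}) such that $(X,T)$ is a proper timelike immersion, $\det M<0$, and $\cH(t)$ is bounded. We do not require $T$ to be a function of $X$, so the solution may pass through infinite slope.

Let $\Sigma$ be a smooth embedded solution of the BPS D$(p-1)$-brane equations on $[0,t_*]$. It is timelike and oriented, has $\det M_\Sigma<0$, and has compact connected slices $\Sigma_t$. We write $\cL_\Sigma=e^{-\phi}\sqrt{-\det M_\Sigma}$. The \emph{kink} on $\Sigma$ is the configuration $\Sigma\times\mathbb R$, with $T=\sigma^p$ and the other fields independent of $T$. It is a solution. Indeed $M$ is block diagonal, so the variation of (\ref{action}) in $X$ and $A$ is the BPS variation at each $T$, integrated with weight $V$. The equation for $T$ then follows from reparametrisation invariance.

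We need a way to compare two branes. At each point a brane has a \emph{state}, which consists of its oriented tangent plane $\Pi$ in eleven dimensions and the two-form $\cF$ on $\Pi$. We encode it in polyvectors $\Omega$ and $S$, defined by their values on forms $\alpha$:
\begin{equation}\label{Sdef}
\Omega(\alpha)\,d^{p+1}\sigma=[\alpha\wedge e^{\cF}]_{p+1},\qquad S=\frac{\Omega}{\sqrt{-\det M}} .
\end{equation}
As an element of the Clifford algebra, $S$ is the usual $\kappa$-symmetry matrix with one more gamma matrix for $T$.

Let $r(x)$ be the distance from $x$ to $\Sigma_t$ within its time slice, and fix a tubular neighbourhood $r<2\delta$. There we define $Z(x)$ as the value of $S$ for the kink at the nearest point of $\Sigma_t$, parallel transported to $x$. Choose a smooth $0\le\psi\le 1$ supported in this neighbourhood, with $\psi=1$ for $r\le\delta$. Choose a smooth $w$ that equals $r^2$ for $r\le\delta$, is positive off $\Sigma$, and is constant for $r\ge2\delta$. The distance of a solution from the kink is
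\begin{equation}\label{Delta}
\Delta(t)=\int d^p\sigma\,\cL\left(\psi\,|S-Z|^2+w\,\gamma\right).
\end{equation}
The first term compares velocities, tangent planes and field strengths. The second measures the energy lying away from $\Sigma$.

Finally, identify $\Sigma$ with $[0,t_*]\times\Sigma_0$ and let $\pi$ be the resulting projection of the neighbourhood onto $\Sigma_0$. Let $\beta_1$ be a volume form of total volume one on $\Sigma_0$, oriented so that $dT\wedge\beta_1$ is positive on the slices of the kink. The D$(p-1)$-brane charge of the initial data is
\begin{equation}
q=\int_{t=0}\psi\,V\,dT\wedge\pi^*\beta_1 .
\end{equation}
For the kink, $q=\tau$.

\medskip\noindent\textbf{Theorem.} \emph{There is a constant $K$, independent of $V$, such that every solution satisfies
\begin{equation}\label{main1}
\Delta(t)\le K\Delta(0)
\end{equation}
for as long as it exists in $[0,t_*]$. Moreover, let $f(x,S)$ be a polynomial of degree at most two in $S$, with compactly supported $C^1$ coefficients. Then
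\begin{equation}\label{main2}
\left|\int d^p\sigma\,\cL f(X,S)-q\int_{\Sigma_t}d^{p-1}\xi\,\cL_\Sigma f(x,Z)\right|
\le K_f\left(\sqrt{|q|\Delta(0)}+\Delta(0)\right),
\end{equation}
where $K_f$ is also independent of $V$ and of the solution.}

\medskip
The Ramond-Ramond currents are linear in $S$, and we will see that the stress tensor and the string current are quadratic in $S$. So (\ref{main2}) covers all of them. In the proof $K$ denotes constants that are independent of $V$ and of the solution.

\medskip
We first need some algebra. We identify polyvectors with elements of the Clifford algebra, $vv'+v'v=2v\cdot v'$. We write $\langle\Psi\rangle$ for the scalar part, and $\bar\Psi$ for the anti-automorphism with $\bar v=-v$. With $s=(-1)^p$, the parity of $\Omega$ gives
\begin{equation}\label{mult}
v\Omega=v\wedge\Omega+v\ip\Omega,\qquad s\,\Omega v=v\ip\Omega-v\wedge\Omega .
\end{equation}
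Here $(v\wedge\Omega)(\alpha)=\Omega(\iota_v\alpha)$ and $(v\ip\Omega)(\alpha)=\Omega(v^\flat\wedge\alpha)$.

For $b\in\Pi$ let $\cF b\in\Pi$ be the vector dual to $\iota_b\cF$. Since $M$ is invertible, every vector has a unique decomposition
\begin{equation}\label{dec}
v=b-c,\qquad c=\cF b+\nu,\qquad b\in\Pi,\quad \nu\perp\Pi .
\end{equation}
We define $Rv=b+c$. As $b\cdot c=0$, this is a Lorentz transformation.

The map $R$ preserves time orientation. To see this, note that $\cF$, acting on $\Pi$, has at most one pair of nonzero real eigenvalues, and $\det M<0$ means that they have modulus less than one. We can therefore scale $\cF$ to zero with $M$ staying invertible. At $\cF=0$ the map $R$ only reflects spacelike directions.

Solving (\ref{dec}) for $b$ we find
\begin{equation}\label{u}
u(v)\equiv\tfrac12(1+R)v=E_\nu(M^{-1})^{\nu\mu}v_\mu,\qquad
R^{-1}u(v)=E_\nu(M^{-1})^{\mu\nu}v_\mu .
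\end{equation}

On $\Pi$ the form $\iota_b(\alpha\wedge e^\cF)=(\iota_b\alpha+\iota_b\cF\wedge\alpha)\wedge e^\cF$ has no part of degree $p+1$, and $\nu^\flat$ vanishes. Hence $b\wedge\Omega+c\ip\Omega=0$, which by (\ref{mult}) is the same as
\begin{equation}
(Rv)\,\Omega=s\,\Omega\,v .
\end{equation}
It follows that the even element $\bar\Omega\Omega$ commutes with all vectors, so it is a scalar. In an orthonormal frame the components of $\Omega$ are, up to sign, the Pfaffians of the principal submatrices of $\cF$. The expansion of $\det M$ in principal minors then gives $\bar\Omega\Omega=s(-\det M)$. Thus
\begin{equation}\label{alg}
\bar SS=s,\qquad Rv=Sv\bar S,\qquad \bar S\,v\,S=R^{-1}v,\qquad u(v)\,S=v\ip S .
\end{equation}
By (\ref{u}) and (\ref{alg}), the tensors $G^{\mu\nu}E_\mu\otimes E_\nu$ and $\Theta^{\mu\nu}E_\mu\otimes E_\nu$ are polynomials of degree two in $S$.

For a vector $u=u^0n+u_\perp$ consider the symmetric bilinear form
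\begin{equation}
Q_u(\Psi,\Phi)=\langle n^{-1}\bar\Psi\,u\,\Phi\rangle .
\end{equation}
Then $Q_n(\Psi,\Psi)=|\Psi|^2$ is the sum of the squares of the components of $\Psi$. Left multiplication by $n^{-1}u_\perp$ is symmetric for this norm and has square $|u_\perp|^2$. So $Q_u(\Psi,\Psi)$ lies between $(u^0-|u_\perp|)|\Psi|^2$ and $(u^0+|u_\perp|)|\Psi|^2$.

For $u=u(n)$ we have $u^0=\gamma=\frac12(1-n\cdot Rn)\ge1$ and $u\cdot u=-\gamma$. Hence $u^0-|u_\perp|=\gamma/(\gamma+|u_\perp|)\ge\frac12$, and
\begin{equation}\label{pos}
\tfrac12|\Psi|^2\le Q_{u(n)}(\Psi,\Psi)\le2\gamma|\Psi|^2,\qquad |S|^2=2\gamma-1 .
\end{equation}
The lower bound is uniform over all states, including those close to the speed of light or to the critical electric field.

\medskip
We can now define the current. It is the world-volume vector density $J^\mu$ given by
\begin{equation}\label{J}
J^\mu v_\mu=-\cL\left[\psi\,Q_{u(v)}(Z-S,Z-S)-w\,G^{\mu\nu}v_\mu n_\nu\right].
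\end{equation}
Let $R_Z$ be the Lorentz transformation of the state $Z$, and put $n'=R_Zn$. Expanding the square with (\ref{alg}) gives
\begin{equation}\label{expand}
Q_{u(v)}(Z-S,Z-S)=-n\cdot R^{-1}u(v)-n'\cdot u(v)-2\langle n^{-1}\bar Z\,(v\ip S)\rangle .
\end{equation}
In particular $|J^\mu v_\mu|\le K\cL\gamma|v|$.

The kink is stretched along $T$ and has $\iota_{e_T}\cF=0$. So $n'$ has no $e_T$ component, and every term of $Z$ contains the factor $e_T$. The last fact allows us to define a space-time polyform $\chi$ by
\[
\Phi(dT\wedge\chi)=2\psi e^{-\phi}\langle n^{-1}\bar Z\Phi\rangle\quad\text{for all }\Phi .
\]
We also define a space-time vector $k$ and a one-form $\kappa$,
\begin{equation}
k=\psi(n'+n)+wn,\qquad \kappa=\psi(n'-n)^\flat .
\end{equation}
From (\ref{u}) and (\ref{expand}) we obtain
\begin{equation}\label{Jlin}
J^\mu=\cL\left(G^{\mu\nu}k_\nu-\Theta^{\mu\nu}\kappa_\nu\right)+j^\mu,\qquad
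j^\mu v_\mu\,d^{p+1}\sigma=V\,[v^\flat\wedge dT\wedge\chi\wedge e^\cF]_{p+1}.
\end{equation}
Thus $J$ is a linear combination of the stress tensor, the string current and the Ramond-Ramond currents.

Let $E(t)=\int d^p\sigma\,J^0$. Since $n_\mu=-\partial_\mu t/|dt|$, we have
\begin{equation}\label{equiv}
K^{-1}\Delta(t)\le E(t)\le K\Delta(t).
\end{equation}
The lower bound is (\ref{pos}). For the upper bound we use (\ref{pos}) where $|S-Z|\le1$, since $\gamma$ is bounded there. Where $|S-Z|>1$ we use $J^0\le K\cL\gamma$ and $\gamma\le K|S-Z|^2$.

\medskip
Next we compute the divergence of $J$, without using the field equations. We write $\delta I=\int d^{p+1}\sigma\,\cE(\delta X,\delta T,\delta A)$, where $\cE$ is the Euler-Lagrange expression and is pointwise linear in its arguments. For a function $\rho$ of compact support take
\[
\delta X=\rho k,\qquad\delta T=0,\qquad\delta A=\rho(\kappa-\iota_kB).
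\]
Then
\[
\delta g_{\mu\nu}=\rho(L_kg)_{\mu\nu}+2\partial_{(\mu}\rho\,k_{\nu)},\qquad
\delta\cF=d(\rho\kappa)+\rho\,\iota_kH ,
\]
and $\delta(C\wedge e^\cF)=\rho(\iota_kF+\kappa\wedge F)\wedge e^\cF$ up to an exact form. The exact form drops out because $V\,dT$ is closed. For the same reason
\[
\partial_\mu j^\mu\,d^{p+1}\sigma=-V\,[dT\wedge(d\chi+H\wedge\chi)\wedge e^\cF]_{p+1}.
\]
Collecting the terms we get
\begin{equation}\label{div}
\partial_\mu J^\mu=\cE(k,0,\kappa-\iota_kB)+\cL\,D(X,S),
\end{equation}
\begin{align}
D={}&\tfrac12G^{\mu\nu}(L_kg)_{\mu\nu}-\tfrac12\Theta^{\mu\nu}(d\kappa+\iota_kH)_{\mu\nu}-k\cdot\partial\phi\nonumber\\
&-e^\phi\,S\big(dT\wedge(d\chi+H\wedge\chi+\iota_kF+\kappa\wedge F)\big).\label{D}
\end{align}
The potential does not appear in $D$. It is a polynomial of degree two in $S$, whose coefficients are smooth bounded functions of $x$ alone. By (\ref{pos}), $|D|\le K\gamma$.

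\medskip
The main step is the stronger bound
\begin{equation}\label{key}
|D(x,S)|\le K\left(\psi|S-Z|^2+w\gamma\right),
\end{equation}
for all points and all states. We first show that $D$ vanishes to second order at the states of the kink. Take any smooth family of configurations, depending on $\epsilon$, that reduces to the kink at $\epsilon=0$. The family need not solve the field equations. We examine the two other terms in (\ref{div}).

We have $S-Z(X)=O(\epsilon)$ and $w(X)=O(\epsilon^2)$. By (\ref{J}), $J^\mu$ is $\epsilon^2$ times a smooth function of $\sigma$ and $\epsilon$. Hence $\partial_\mu J^\mu=O(\epsilon^2)$.

On the kink, decompose $n=b-c$ as in (\ref{dec}). Then $n'=b+c$, so $k=2b$ is tangent to the brane, and the pull-back of $\kappa=2c^\flat$ is $\iota_k\cF$. Therefore there is a world-volume vector field $\zeta$ such that, at $\epsilon=0$,
\begin{equation}\label{triv}
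(k,\,0,\,\kappa-\iota_kB)=(\zeta^\mu\partial_\mu X,\ \zeta^\mu\partial_\mu T,\ \iota_\zeta dA).
\end{equation}
The right-hand side is a reparametrisation combined with a gauge transformation, so $\cE$ vanishes on it for every configuration. Keeping $\zeta$ fixed, the two sides of (\ref{triv}) differ by $O(\epsilon)$. The coefficients of $\cE$ are also $O(\epsilon)$, because the kink is a solution. Hence $\cE(k,0,\kappa-\iota_kB)=O(\epsilon^2)$. This is the only place where the field equations of $\Sigma$ are used.

It now follows from (\ref{div}) that $D=O(\epsilon^2)$. At a given world-volume point, the position, the tangent plane and $\cF$ can be varied freely by such families. So $D$, as a function of $(x,\Pi,\cF)$, vanishes together with its first derivatives at the states of the kink.

Near these states, $(\Pi,\cF)$ is recovered from $S$ by smooth formulas. Choose $p+1$ vectors $v_i$ for which the $u(v_i)$ form a basis of the plane of the kink. For a state with $S$ close to $Z$, the $u(v_i)$ form a basis of its plane, and
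\[
\cF\big(u(v_i),u(v_j)\big)=\tfrac12(Rv_i-v_i)\cdot u(v_j),\qquad Rv=Sv\bar S .
\]
The orientation is also determined, since reversing it sends $S$ to $-S$. As $\Sigma$ is compact, Taylor's theorem gives a $\delta'\le\delta$ such that
\[
|D|\le K(r^2+|S-Z|^2)\quad\text{if } r\le\delta'\text{ and }|S-Z|\le\delta' .
\]
This is (\ref{key}) in that region. If $r>\delta'$, then $w$ is bounded below and (\ref{key}) follows from $|D|\le K\gamma$. If $r\le\delta'$ and $|S-Z|>\delta'$, then $\gamma\le K|S-Z|^2$ and it follows in the same way. This proves (\ref{key}).

For a solution $\cE=0$. We multiply (\ref{div}) by a compactly supported function of $(X,T)$, equal to one on a large ball and with gradient at most $1/l$, and integrate. The error from the cutoff is at most $Kl^{-1}\int dt\,\cH$, and vanishes as $l\to\infty$. With (\ref{key}) and (\ref{equiv}) we obtain
\begin{equation}
E(t)\le E(0)+K\int_0^tE(t')\,dt' .
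\end{equation}
Gronwall's inequality gives $E(t)\le e^{Kt}E(0)$, and (\ref{main1}) follows.

\medskip
It remains to prove (\ref{main2}). For a $(p-1)$-form $\beta$ on $\Sigma_0$ define, on the slice of the solution at time $t$,
\[
q_t(\beta)=\int\psi\,V\,dT\wedge\pi^*\beta .
\]
The form $V\,dT\wedge\pi^*\beta$ is closed, and $w$ is bounded below where $d\psi\ne0$. Stokes' theorem, applied between two slices and within one slice, therefore gives
\begin{equation}
|q_t(\beta_1)-q|\le K\int_0^t\Delta(t')\,dt',\qquad |q_t(d\eta)|\le K\|\eta\|_\infty\Delta(t).
\end{equation}
Here a cutoff in $T$ costs nothing, since its differential is proportional to $dT$. By Hodge theory on $\Sigma_0$ we can write $\beta=(\int\beta)\beta_1+d\eta$ with $\|\eta\|_\infty\le K\|\beta\|_\infty$. Using (\ref{main1}),
\begin{equation}\label{const}
\Big|q_t(\beta)-q\int_{\Sigma_0}\beta\Big|\le K\|\beta\|_\infty\Delta(0).
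\end{equation}

Now fix $t$ and take $\beta=\cL_\Sigma f(x,Z)\,d^{p-1}\xi$ on $\Sigma_t\simeq\Sigma_0$. Then
\[
q_t(\beta)=\int d^p\sigma\,\cL f_\beta,\qquad f_\beta=\psi e^\phi S(dt\wedge dT\wedge\pi^*\beta).
\]
By construction $f_\beta=f$ at the states of the kink. So $|f-f_\beta|\le K_f(r+|S-Z|+|S-Z|^2)$ for $r\le\delta$, and $|f-f_\beta|\le K_f\gamma$ elsewhere. By the Cauchy-Schwarz inequality and (\ref{const}), the left-hand side of (\ref{main2}) is at most
\[
K_f\big(\sqrt{\cH(t)\Delta(0)}+\Delta(0)\big).
\]
We apply this to $f=\psi\gamma$ and use $1-\psi\le Kw$. The result is $\cH\le K(|q|+\sqrt{\cH\Delta(0)}+\Delta(0))$, hence $\cH\le K(|q|+\Delta(0))$. This proves (\ref{main2}) and completes the proof of the theorem.

\medskip
No derivative of $S$ appears in $\Delta$, and no pointwise smallness is assumed. The data may contain arbitrary $T$-dependent modes, as well as tachyon matter, flux tubes or further kinks of small total energy. The theorem does not exclude the growth at large $|T|$ found in \cite{EKL}. It shows that this growth, however nonlinear, changes the space-time currents by no more than the right-hand side of (\ref{main2}).

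\section{Kink solutions for the proposed actions}

The theorem applies to any solution on its interval of existence. We now show that the steep kinks of \cite{Sen03} are initial data for solutions that exist on all of $[0,t_*]$.

We work in flat space with $B=C=\phi=0$. We take $\Sigma$ in static gauge, with coordinates $\xi=(x^0,\dots,x^{p-1})$, periodic in the spatial directions, and with transverse scalars $y^I(\xi)$, $I=p,\dots,9$. We assume that $V'/V$ is bounded with all its derivatives and that $\int T^2V\,dT<\infty$. The initial tachyon is
\begin{equation}\label{data}
T=a\big(x^p-y^p(\xi)\big).
\end{equation}
The other scalars and the magnetic field are initially those of $\Sigma$. The canonical momenta are those of the kink, in the gauge where $(\xi,T)$ are coordinates. We will prove that for all large $a$ these data have a solution on $[0,t_*]$, with
\begin{equation}\label{rate}
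\Delta(t)+|q-\tau|\le\frac{K}{a^2}\int(1+T^2)V\,dT .
\end{equation}
By (\ref{main2}), its currents then converge, with error $O(1/a)$, to those of a D$(p-1)$-brane of tension $\tau$ on $\Sigma$.

We use $(\xi,T)$ as coordinates. As in T-duality, we combine the scalars $Y^I$ and the gauge field into a two-form $h$ in eleven dimensions. It is independent of $x^I$, and has $h_{\mu I}=\partial_\mu Y^I$ and $h_{IJ}=0$. From now on Greek indices take eleven values, $G+\Theta=(\eta+h)^{-1}$ and $L=\sqrt{-\det(\eta+h)}$. The matrix $G$ is Lorentzian with $G^{00}=-\gamma$. The field equations are
\begin{equation}\label{BI}
N\equiv dh=0,\qquad \partial_\mu(VL\Theta^{\mu\nu})=0 .
\end{equation}

From $\delta\Theta=-G\,\delta h\,G-\Theta\,\delta h\,\Theta$ and $\delta L=\frac12L\,\Theta^{\alpha\beta}\delta h_{\beta\alpha}$ we get two formulas. The first is, with $i,j$ spatial,
\begin{equation}\label{Leg}
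\frac{\partial(L\Theta^{0i})}{\partial h_{0j}}=L\left(G^{0i}G^{0j}-G^{00}G^{ij}\right),
\end{equation}
and this matrix is positive definite. The second is the identity of \cite{ACNY}, which we need for an arbitrary two-form $h$:
\begin{equation}\label{ACNY}
\partial_\mu(VL\Theta^{\mu\nu})=-VL\left(G^{\nu\rho}c_\rho+\tfrac12\Theta^{\alpha\beta}\Theta^{\rho\nu}N_{\alpha\beta\rho}\right),
\end{equation}
\[
c_\rho=G^{\alpha\beta}\partial_\alpha h_{\beta\rho}-\frac{V'}{V}\,\Theta^{T\nu}(G^{-1})_{\nu\rho}.
\]
So (\ref{BI}) is equivalent to $N=c=0$.

Let $h_\Sigma$ be the field of the kink. The data (\ref{data}) say that the spatial part of $h$ is that of $h_\Sigma+a^{-1}dT\wedge dx^p$, which is closed. The momenta $L\Theta^{0i}$ are those of $h_\Sigma$. They are independent of $T$ and have no $T$ component, so the Gauss law holds exactly. By (\ref{Leg}), for large $a$ they determine $h_{0i}$. The evolution equations in (\ref{BI}) then determine $\partial_th$, and $N=c=0$ at $t=0$. These data differ from those of the kink by $O(1/a)$, with all derivatives and uniformly in $T$.

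We evolve them with the equation
\begin{equation}\label{wave}
G^{\alpha\beta}\partial_\alpha N_{\beta\mu\nu}+\partial_\mu c_\nu-\partial_\nu c_\mu=0 .
\end{equation}
Its second-order part is $G^{\alpha\beta}(h)\,\partial_\alpha\partial_\beta h_{\mu\nu}$, so it is a quasilinear wave system, and $h_\Sigma$ solves it. Its coefficients depend on $T$ only through $V'/V$ and its derivative.

We use the standard stability theorem for such systems \cite{Kato,Hormander}. Suppose that the coefficients and a given solution on $[0,t_*]$ are bounded with all derivatives. Then smooth data within a small distance $\epsilon$ of its data, in a uniformly local Sobolev norm of high order, have a smooth solution on $[0,t_*]$ within $O(\epsilon)$ of it in $C^1$. This gives a solution of (\ref{wave}) with $h-h_\Sigma=O(1/a)$.

We must check that $N$ and $c$ remain zero. The divergence of the left-hand side of (\ref{ACNY}) vanishes identically. In the divergence of the right-hand side, the term $\Theta^{\alpha\beta}\Theta^{\rho\nu}\partial_\nu N_{\alpha\beta\rho}$ vanishes, because $\Theta^{[\alpha\beta}\Theta^{\rho]\nu}$ is totally antisymmetric and $dN=0$. Hence $G^{\nu\rho}\partial_\nu c_\rho$ is linear in the undifferentiated $c$ and $N$. Together with (\ref{wave}) and $dN=0$, this says that
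\[
\big(d+G^{\alpha\beta}\iota_\alpha\partial_\beta\big)(c+N)
\]
is linear in $c$ and $N$. The square of this operator has principal part $G^{\alpha\beta}\partial_\alpha\partial_\beta$. So $(c,N)$ obeys a linear homogeneous wave system with zero data, and it vanishes.

We have thus obtained a solution, and its energy is finite because $h$ stays close to $h_\Sigma$. At $t=0$ the level set of $T$ is $\Sigma_0$ translated by $T/a$. Therefore $w\le KT^2/a^2$ and $\psi|S-Z|^2\le K(1+T^2)/a^2$. The level sets with $|T|<a\delta$ project onto $\Sigma_0$ with degree one, so $|q-\tau|\le K\int_{|T|>a\delta}V\,dT$. Now (\ref{rate}) follows from (\ref{main1}). The value of $a$ needed for existence depends on $V$, but the constant in (\ref{rate}) does not.

\medskip
We can now return to the action of \cite{Kluson}. Let us call its tachyon $\cT$ and its potential $U$. The tachyon enters the determinant through $2\pi\alpha'\partial_\mu\cT\partial_\nu\cT/U$. For $|\cT|<\cT_0$, between the two vacua, the substitution
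\begin{equation}
dT=\sqrt{\frac{2\pi\alpha'}{U}}\,d\cT,\qquad V=C_p\,U ,
\end{equation}
where $C_p$ is the non-BPS tension, turns this action into the DBI term of (\ref{action}). This is also the form of \cite{Garousi,Bergshoeff}, so the theorem covers both proposals.

For $U=\lambda(\cT^2-\cT_0^2)^2$ with $\cT_0^2=2\pi\alpha'm^2/4\lambda$ we find
\begin{equation}
\cT=\cT_0\tanh\frac{mT}{2},\qquad V=\frac{C_p\lambda\cT_0^4}{\cosh^4(mT/2)},\qquad \tau=\frac{8C_p\lambda\cT_0^4}{3m}.
\end{equation}
This potential satisfies the assumptions of this section.

The kink $\cT=\cT_0\tanh(mx/\sqrt2)$ of \cite{Kluson} is (\ref{data}) with $a=\sqrt2$. It was obtained by replacing $\sqrt{1+a^2}$ with $1+a^2/2$, which gives the tension $\sqrt2\,\tau$. In the full theory it is not static, because a static solution has constant $V/\sqrt{1+(\partial_xT)^2}$ \cite{Sen03}. The same profile with large $a$ does generate an exact solution, and this solution follows the BPS brane of tension $\tau$ with error $O(1/a)$.

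The assumptions also hold for $V=C_p/\cosh(T/\sqrt{2\alpha'})$. In that case $\tau=\pi\sqrt{2\alpha'}\,C_p$ is the tension of the D$(p-1)$-brane in string theory \cite{EKL}.

\section{Conclusion}

We have shown that the tachyon kink is nonlinearly stable in energy, and that the DBI and WZ dynamics of the D$(p-1)$-brane holds for all solutions that start near it. The error is controlled by the initial data alone, uniformly in the potential and in curved backgrounds with fluxes. The reason is that the $\kappa$-symmetry matrix of the D$(p-1)$-brane supplies a positive current on the non-BPS brane, although the non-BPS action has no $\kappa$-symmetry.

The result has limits. It concerns the bosonic sector of the action (\ref{action}), without higher-derivative corrections, on a time interval where $\Sigma$ is smooth. We proved existence on the whole interval only for the data of section 3. We have not shown that general data far from a kink form one.

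It would be interesting to extend the estimate to vortices on brane-antibrane pairs and to non-Abelian tachyons. The proof needs a current that is linear in the closed string sources and has the positivity (\ref{pos}). Whether the proposed actions for these systems have such a current is open.

\end{document}
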